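\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak}

\title[Orbit Closures in Hyperelliptic Components]{A Short Proof of the Classification of Orbit Closures in Hyperelliptic Components}
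\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Apisa's theorem that, in genus at least three, a $\GL(2,\R)$ orbit in a hyperelliptic component consists of branched covers unless it is closed or dense. The classification in higher rank is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The group $\GL(2,\R)$ acts on each stratum of holomorphic one-forms. Eskin-Mirzakhani~\cite{EM} and Eskin-Mirzakhani-Mohammadi~\cite{EMM} proved that its orbit closures are cut out by real linear equations in period coordinates. Among the components of strata listed by Kontsevich and Zorich~\cite{KZ} are $\cH^{hyp}(2g-2)$ and $\cH^{hyp}(g-1,g-1)$, where the curve is hyperelliptic and the zeros form a single orbit of the hyperelliptic involution. We give a new proof of the following.

\begin{thm}[Apisa~\cite{Apisa-rk1}]\label{T1}
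Let $\cH$ be a hyperelliptic component in genus $g>2$. A $\GL(2,\R)$ orbit in $\cH$ that is neither closed nor dense is contained in a locus of branched covers.
\end{thm}

That is, every surface in the closure of the orbit is the pullback of a one-form of lower genus.

The existing proof has two parts. Orbit closures of dimension at least four are classified in the 64-page paper of Apisa~\cite{Apisa-hyp}, by an induction that uses the boundary theory of Mirzakhani-Wright~\cite{MW}. A later proof in Apisa~\cite{Apisa-tri} is also an induction through the boundary. Dimension three is the subject of Apisa~\cite{Apisa-rk1}. Here both parts are proved directly, by deforming cylinders without leaving the stratum.

The main new ingredient is Lemma~\ref{L:sweep}. In higher rank, equivalent cylinders can only disappear together. We choose a cylinder that survives a certain shear for as long as possible, and one inequality then determines how every equivalent cylinder crosses the surface. With a dimension count, this replaces the induction. In rank one we keep the strategy of~\cite{Apisa-rk1} and shorten both of its stages. The three sub-equivalence classes come from reflecting a rational plane, and a symmetry argument replaces the case analysis of saddle connection lengths. A single criterion produces the cover in all ranks. A reader who grants~\cite{Apisa-hyp}, as~\cite{Apisa-rk1} does, may omit Section~\ref{S:high}.

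\section{Background}\label{S:background}

The following is in force for the whole paper.

\begin{ass}
$\M$ is an orbit closure in $\cH$. A surface $(X,\omega)\in\M$, written $X$ for short, has zero set $\Sigma$ and hyperelliptic involution $J$. The real tangent space of $\M$ is $T\subseteq H^1(X,\Sigma;\R)$, so that $\dim T$ is the complex dimension $\dim\M$. A cylinder $C$ has height $h_C$, circumference $c_C$, modulus $m_C=h_C/c_C$, and central core curve $\gamma_C$ with dual class $\gamma_C^*$. The height of a vertical cylinder is called its width.
\end{ass}

It suffices to treat orbits of the identity component of $\GL(2,\R)$. As usual, we regard $\M$ as a properly immersed manifold, so that $T$ is locally constant. We write $X+\zeta$ for the surface obtained by adding $\zeta$ to the periods of $X$.

Let $p$ be the projection to absolute cohomology. By Avila-Eskin-M\"oller~\cite{AEM}, $p(T)$ is symplectic, and half its dimension is the \emph{rank} of $\M$. If there is one zero, then $p$ is injective. If there are two zeros $z_\pm$, then $\ker p$ is spanned by the class $\eta$ that equals $1$ on paths from $z_-$ to $z_+$.

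\begin{defn}
Parallel cylinders are \emph{equivalent} if their core curves are proportional as functionals on $T$. A \emph{twist} of a set $\cA$ of parallel cylinders is an element of $T$ of the form $\sum_{C\in\cA}a_C\gamma_C^*$. We put $\sigma_\cA=\sum_{C\in\cA}h_C\gamma_C^*$.
\end{defn}

\begin{lemma}[Wright~\cite{Wcyl}]\label{L:W}
Let $\cA$ be an equivalence class of cylinders on $X$.
\begin{enumerate}
\item Applying one shear to all the cylinders of $\cA$ gives a surface in $\M$. In particular, $\sigma_\cA\in T$.
\item The dimension of the $\Q$-span of the moduli of $\cA$ is at most the dimension of the space of twists of $\cA$.
\item If $\M$ has rank one, then every direction containing a cylinder is periodic.
\item If all cylinders parallel to $\cA$ have commensurable circumferences, then $T$ is defined over $\Q$.
\end{enumerate}
\end{lemma}

These follow from the Cylinder Deformation Theorem, Corollary 3.4, Theorem 1.5, and Theorem 1.9 of~\cite{Wcyl}, respectively.

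\begin{lemma}[Smillie-Weiss~\cite{SW}, Corollary 6]\label{L:SW}
The closure of the horocycle orbit of $X$ contains a horizontally periodic surface.
\end{lemma}

The horizontal cylinders of $X$ reappear on such a limit with the same heights and circumferences.

\begin{lemma}[Nguyen-Wright~\cite{NW}, Proposition 3.2]\label{L:NW}
Let $\cA$ and $\cV$ be equivalence classes in different directions. If one cylinder of $\cV$ meets $\cA$, then all do.
\end{lemma}
\begin{proof}
The ratio $\sigma_\cA(\gamma_V)/c_V$ is the same for all $V\in\cV$.
\end{proof}

\begin{lemma}[Lindsey~\cite{Lindsey}]\label{L:J}
The involution $J$ maps each cylinder to itself, exchanging its two boundary circles.
\end{lemma}
\begin{proof}
A cylinder that is not preserved embeds in the sphere $X/J$. There its core curve separates the zeros on one boundary from those on the other. This is impossible, since all zeros have the same image. The boundaries are exchanged because $J^*\omega=-\omega$.
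\end{proof}

The horizontal saddle connections of a horizontally periodic surface will be called \emph{edges}. An element of $T$ vanishes on all edges exactly when it is a twist of the horizontal cylinders. Two edges are \emph{opposite} in a cylinder if the vertical flow across it carries one onto the other.

\begin{defn}[Apisa~\cite{Apisa-rk1}]
An edge $e$ between distinct cylinders $C$ and $D$ is in \emph{standard position} if $Je$ is opposite $e$ in both. The two rectangles between $e$ and $Je$ then form a vertical cylinder $V_e$ of width $|e|$ and circumference $h_C+h_D$.
\end{defn}

\begin{defn}
Let $F$ be the field generated by the imaginary parts of the relative periods of $X$. We call $X$ \emph{generic} if every $\alpha\in H_1(X,\Sigma;F)$ with $\Re\omega(\alpha)=0$ vanishes on $T$.
\end{defn}

The field $F$ is countable and is unchanged by real deformations, so there are arbitrarily small $\zeta\in T$ for which $X+\zeta$ is generic. Such a deformation preserves a horizontal cylinder decomposition, together with its heights and its equivalence classes.

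\section{A Covering Criterion}\label{S:cover}

This section concerns a single surface.

\begin{ass}\label{A:cover}
$X$ is horizontally periodic. Its horizontal cylinders are divided into $n\geq2$ classes, and the moduli in each class are commensurable.
\end{ass}

An edge is \emph{internal} if the cylinders on its two sides lie in the same class. Otherwise it is \emph{external}, and its \emph{type} is the unordered pair $\tau$ of these two classes. We then call it a $\tau$-edge. Types are preserved by $J$. The \emph{relative length} of an edge $e$ in a cylinder $C$ that it borders is $|e|/h_C$.

\begin{defn}
A class $\cA$ is \emph{regular} if the following hold for each type $\tau$ that contains $\cA$.
\begin{enumerate}[label=(R\arabic*)]
\item Every cylinder of $\cA$ borders a $\tau$-edge, and all $\tau$-edges have the same relative length $\ell_\tau$ in $\cA$.
\item The number $\ell_\tau$ is not a rational linear combination of the relative lengths in $\cA$ of edges not of type $\tau$.
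\item For each $\tau$-edge $e$, there is a shear that, applied to all the cylinders of $\cA$, puts $Je$ opposite $e$ and puts a $\tau$-edge opposite every $\tau$-edge in $\cA$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{L:model}
If $\cA$ is regular, then its cylinders, scaled to have height one, are all translation covers of a single cylinder $Z_\cA$. For each type $\tau$ containing $\cA$, the $\tau$-edges are the lifts of one segment on the top of $Z_\cA$ and one on the bottom.
\end{lemma}
\begin{proof}
By (R2) there are $\Q$-linear maps $N_\tau:\R\to\Q$ that send $\ell_\tau$ to $1$ and the other relative lengths to $0$. Scale $C\in\cA$ to have height one. Let $c$ be its circumference and $n_\tau$ the number of $\tau$-edges on its bottom.

Let $e$ be one of these edges. After the shear in (R3), the vertical flow followed by $J$ is the reflection of the bottom circle about the midpoint of $e$, and it permutes the $\tau$-edges. Since $e$ is arbitrary, the $\tau$-edges are evenly spaced. So $c/n_\tau$ is a sum of lengths of edges, and $N_{\tau'}(c/n_\tau)=n_{\tau'}/n_\tau$ is an integer for all $\tau,\tau'$. Hence the $n_\tau$ are equal, and translation by $P=c/n_\tau$ preserves every type. The numbers $P$ of different cylinders are commensurable and satisfy $N_\tau(P)=1$, so they are equal.

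It remains to compare the quotients by this translation. Choose a horizontal coordinate on $C$ in which $J$ acts by $x\mapsto-x$. The midpoints of the $\tau$-edges lie at $x_\tau+P\Z$ on the bottom and at $-x_\tau+P\Z$ on the top. One shear aligns them in every cylinder, so $2x_\tau \bmod P$ is independent of $C$. For $\tau'\neq\tau$ we have $N_\tau(x_\tau-x_{\tau'})\in\frac12+\Z$, while $N_\tau(P/2)=\frac12$. Thus $x_\tau-x_{\tau'} \bmod P$ is also independent of $C$. After shifting the coordinate by $P/2$ if necessary, the same is true of every $x_\tau \bmod P$.
\end{proof}

We call $Z_\cA$ the \emph{model} of $\cA$. The maximal arcs of its boundary not covered by external edges are its \emph{gaps}.

\begin{prop}\label{P:cover}
Suppose that all classes are regular and that there are exactly $n-1$ types. Suppose also that each model has at most one gap on each boundary circle, and that each internal edge maps onto a whole gap from either side. Then there is a translation cover $X\to X_0$ for which $\Sigma$ is the full preimage of a finite set. If its degree is one, then $\dim\cH\leq 2n-1+k$, where $k$ is the number of classes with internal edges.
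\end{prop}
\begin{proof}
Joining the classes according to the types gives a connected graph, which must be a tree. The ratio of the heights on the two sides of a $\tau$-edge depends only on $\tau$. For an internal edge this ratio is one, since both relative lengths equal the length of the gap. So we can choose numbers $h_\cA$ such that $h_C/h_\cA$, for $C\in\cA$, takes the same value on adjacent cylinders. It is then constant, and we may take it to be $1$.

Scale $Z_\cA$ by $h_\cA$. Glue its top segment of type $\{\cA,\cB\}$ to the bottom segment of that type on $Z_\cB$, and glue its top gap, if any, to its bottom gap. Call the result $X_0$. The maps of Lemma~\ref{L:model} agree along the edges and define the cover.

If the degree is one, then $X$ has $n$ horizontal cylinders and $n-1+k$ orbits of edges under $J$. The edges $e$ and $Je$ have equal periods throughout $\cH$. So a surface near $X$ is determined by one period for each orbit and one for a saddle connection across each cylinder.
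\end{proof}

\section{Sub-equivalence Classes in Rank One}\label{S:one}

\begin{ass}\label{A:one}
$\M$ has dimension three, $T$ is not defined over $\Q$, and $X$ is horizontally periodic.
\end{ass}

Here $T$ is spanned by $\Re\omega$, $\Im\omega$, and $\eta$, so parallel cylinders are equivalent. By Lemma~\ref{L:W}, every cylinder direction is periodic and contains two incommensurable circumferences.

A horizontal cylinder is \emph{positive} if $z_+$ is the only zero on its top, \emph{negative} if $z_-$ is the only one, and \emph{mixed} otherwise. By Lemma~\ref{L:J}, the roles of the zeros are reversed on the bottom. So for small $t$, the height of $C$ on $X_t:=X+it\eta$ is
\[ h_C+t,\qquad h_C-t,\qquad\text{or}\qquad h_C-|t|, \]
respectively. Let $q_C^+$ and $q_C^-$ be the right and left derivatives of this height at $0$. A mixed cylinder requires an edge joining distinct zeros, so $X_t$ has one for only countably many $t$.

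If no cylinder is mixed, write $q_C=q_C^\pm$. Then adjacent cylinders have opposite signs, and $\eta=\sum q_C\gamma_C^*$. In this case we call two cylinders \emph{sub-equivalent} if they have the same \emph{signed height} $q_Ch_C$.

\begin{lemma}\label{L:plane}
\leavevmode
\begin{enumerate}
\item If no cylinder is mixed, then two horizontal cylinders are sub-equivalent exactly when their circumferences are commensurable.
\item If some but not all cylinders are mixed, then $q_C^-h_C$ takes at most two values.
\end{enumerate}
\end{lemma}
\begin{proof}
For a real vector $x$, let $\langle x\rangle$ be the smallest rational subspace containing it. Its dimension is that of the $\Q$-span of the entries of $x$. Put $m=(m_C)$ and $u^\pm=(q_C^\pm/c_C)$. We claim that each of $\langle u^\pm\rangle$ is a plane containing $m$.

There are only countably many rational subspaces, so $\langle m+tu^\pm\rangle$ contains both $m$ and $u^\pm$ for all but countably many $t$. For small $t$ of the appropriate sign, the entries of $m+tu^\pm$ are moduli of cylinders on $X_t$. As $\Re\omega$ is not a twist, Lemma~\ref{L:W}(2) gives $\dim\langle m+tu^\pm\rangle\leq2$. Since $\dim\langle u^\pm\rangle\geq2$, the claim follows.

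In (1), the plane is spanned by $m$ and $u=u^\pm$. Its projection to the coordinates $C,D$ is $\langle(u_C,u_D)\rangle$, which is a line exactly when $c_C/c_D\in\Q$. This projection is also a line exactly when $m_C/u_C=m_D/u_D$, that is, when the signed heights agree.

In (2), let $\Delta$ negate the mixed coordinates. The plane $\langle u^-\rangle=\Delta\langle u^+\rangle$ contains the independent vectors $m$ and $\Delta m$, so $u^-$ is a combination of them. Hence $u_C^-/m_C=1/(q_C^-h_C)$ depends only on whether $C$ is mixed.
\end{proof}

\begin{rem}
The comparison of rational relations among moduli and among reciprocal circumferences, and its use on the two sides of a collapse, are due to Apisa~\cite[Section 3]{Apisa-rk1}.
\end{rem}

\begin{prop}\label{P:three}
If no cylinder is mixed, then there are exactly three sub-equivalence classes. Otherwise, the horizontal cylinders form two families, each with a common height and commensurable circumferences.
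\end{prop}
\begin{proof}
Suppose that no cylinder is mixed. The positive and the negative cylinders have the same total circumference. If there were only two classes, all circumferences would therefore be commensurable. So, after renaming the zeros if necessary, the negative cylinders do not all have the same height.

Shear $X$ so that it has no vertical saddle connection, and increase $t$ until the shortest negative cylinders collapse. No zeros collide, so we reach a surface in $\M$. A zero on the top of a collapsed cylinder lands on the top of a positive cylinder, which becomes mixed. The surviving negative cylinders do not border the collapsed ones, so they remain negative. By Lemma~\ref{L:plane}(2), the survivors arrive with at most two signed heights. All signed heights have increased by the same amount, so $X$ had three.

Now suppose that some cylinder is mixed. Take a small $t>0$ for which $X_t$ has no mixed cylinder. An edge of $X$ joining distinct zeros has vertical extent $t$ on $X_t$, so it crosses a cylinder of height at most $t$. The cylinders coming from $X$ are taller, so they lie in the other two sub-equivalence classes of $X_t$. These give the two families.
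\end{proof}

\begin{prop}\label{P:one}
If no cylinder is mixed, then the sub-equivalence classes satisfy the hypotheses of Proposition~\ref{P:cover}, with $n=3$ and $k=0$.
\end{prop}
\begin{proof}
Assumption~\ref{A:cover} holds by Lemma~\ref{L:plane}(1). Let $\cA_1$ and $\cA_2$ be the two classes of the same sign, let $\cA_3$ be the third, and let $h_1,h_2,h_3$ be their heights. Every edge has type $\tau_i=\{\cA_i,\cA_3\}$ for $i=1$ or $2$, so only regularity has to be checked.

Let $\{i,j\}=\{1,2\}$ and let $e$ be a $\tau_i$-edge. The twists $\Im\omega$ and $\eta$ shear each class uniformly, and their combinations shear $\cA_i$ and $\cA_3$ independently. Use them to put $e$ in standard position. The cylinder $V_e$ is mixed for the vertical direction. By Proposition~\ref{P:three}, the vertical cylinders form a family $\cV$ of width $|e|$, containing $V_e$, and a second family of some width $y$.

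Every vertical circumference has the form $a_1(h_1+h_3)+a_2(h_2+h_3)$, where $a_1$ and $a_2$ count the crossings of $\cA_1$ and $\cA_2$. These circumferences are not all commensurable, so $h_1+h_3$ and $h_2+h_3$ are incommensurable. The circumferences in $\cV$ are commensurable with $h_i+h_3$, so $\cV$ avoids $\cA_j$. Therefore
\[ |f|\in\Z y \ \text{ for every $\tau_j$-edge $f$},\qquad |f|\in\Z|e|+\Z y \ \text{ for every $\tau_i$-edge $f$}. \]

In particular, the $\tau_j$-edges have commensurable lengths. By symmetry, so do the $\tau_i$-edges. Then $|e|/y$ is irrational, since the horizontal circumferences are not all commensurable. It follows that every $\tau_i$-edge is covered by $\cV$ alone, so its length is a multiple of $|e|$. As $e$ was arbitrary, all $\tau_i$-edges have the same length, and each is a cross-section of a cylinder of $\cV$. This proves (R2), (R3), and the second half of (R1).

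Finally, a cylinder of $\cA_3$ borders edges of both types. Otherwise its circumference would be commensurable with those in $\cA_1$ or $\cA_2$, contrary to Lemma~\ref{L:plane}(1).
\end{proof}

\section{Equivalence Classes in Higher Rank}\label{S:high}

\begin{ass}
$\M$ has rank at least two. The terms of Section~\ref{S:cover} refer to the division of the horizontal cylinders into equivalence classes.
\end{ass}

When $p$ is injective on $T$, the first assertion below is Mirzakhani-Wright~\cite[Corollary 1.6]{MW}. Its proof adapts that of~\cite[Theorem 1.5]{MW}.

\begin{lemma}\label{L:rigid}
Equivalent cylinders have commensurable moduli. If a cylinder persists along a path in $\M$, then so do all cylinders equivalent to it, with constant ratios of heights. Every twist of the horizontal cylinders is a combination of the $\sigma_\cA$.
\end{lemma}
\begin{proof}
Suppose that $a=\sum a_C\gamma_C^*$ is a nonzero twist of a class $\cA$ with $\sum a_Cc_C=0$. The pairing of $p(a)$ with $p(\zeta)$ is $\pm\sum a_C\zeta(\gamma_C)=0$ for every $\zeta\in T$. So $p(a)=0$, and $a$ is a multiple of $\eta$. The core curves of $\cA$ therefore separate the two zeros. Each complementary component contains a zero, so there are two components, exchanged by $J$. They embed in the sphere $X/J$, so the core curves span a Lagrangian subspace of $H_1(X)$. The elements of $p(T)$ vanishing on them then form an isotropic hyperplane of $p(T)$, which is impossible in rank at least two.

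Thus the twists of $\cA$ form a line, and its moduli are commensurable by Lemma~\ref{L:W}(2). While two equivalent cylinders persist, their ratio of circumferences is constant. Their ratio of moduli is continuous and rational, hence also constant. So their ratio of heights is constant, and one cannot collapse without the other.

For the last assertion, note that if $a$ is a twist, then the height of $C$ on $X+ita$ is $h_C+ta_C$.
\end{proof}

Let $X$ be horizontally periodic, and let $e$ be an edge of type $\tau=\{\cA,\cB\}$. Shear $\cA$ and $\cB$ to put $e$ in standard position, and let $\cV_e$ be the equivalence class of $V_e$. By Lemma~\ref{L:NW}, each cylinder of $\cV_e$ meets $\cA$, $\cB$, and no other horizontal class. By the same lemma, $\cV_e$ meets every cylinder of $\cA$ and $\cB$. Let $v_e=\pm\sigma_{\cV_e}\in T$, with the sign chosen so that $v_e(f)$ is the length of the part of the edge $f$ covered by $\cV_e$.

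\begin{lemma}\label{L:sweep}
Suppose that $e$ has the largest relative length in $\cA$ among the $\tau$-edges. Then whenever a core curve of $\cV_e$ enters $\cA$, it crosses exactly one cylinder before leaving. It enters and leaves through opposite $\tau$-edges with the same relative length as $e$.
\end{lemma}
\begin{proof}
Let $e$ border $C\in\cA$ and $D\in\cB$, and put $\ell=|e|/h_C$. Starting from standard position, deform by
\[ t\left(\frac{\sigma_\cA}{h_C}-\frac{\sigma_\cB}{h_D}\right),\qquad |t|<|e|. \]
The cylinder $V_e$ remains vertical and has width $|e|-|t|$. By Lemma~\ref{L:rigid}, all cylinders of $\cV_e$ persist and remain vertical. Their core curves never meet a zero, so they keep crossing the same edges.

Consider a passage of length $a$ of one of these curves through $\cA$. It begins on a $\tau$-edge $e'$ at the bottom of a cylinder $C'$ and ends on a $\tau$-edge $e''$ at the top of a cylinder $C''$. Let $d(t)$ be the horizontal displacement from the midpoint of $e'$ to that of $e''$, measured along the passage. Then
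\[ d(t)=d(0)+\frac{ta}{h_C}\qquad\text{and}\qquad |d(t)|<\frac{|e'|+|e''|}{2}. \]
The values of $d$ fill an interval of length $2\ell a$. Together with the choice of $e$, this gives
\[ 2\ell a\ \leq\ |e'|+|e''|\ \leq\ \ell\,(h_{C'}+h_{C''}). \]
A passage with two or more crossings would have $a\geq h_{C'}+h_{C''}$. So there is only one crossing, and $a=h_{C'}=h_{C''}$. Both inequalities are then equalities, which forces $|e'|=|e''|=\ell a$ and $d(0)=0$.
\end{proof}

\begin{rem}
Constant ratios of heights have been exploited before, in the overcollapsing arguments of Apisa-Wright~\cite{AW} and for the cylinder rigid subvarieties of Apisa~\cite{Apisa-tri}.
\end{rem}

\begin{cor}\label{C:apart}
Let $\cW$ be an equivalence class, in any direction, that does not cover the surface. A saddle connection $s$ with cylinders of $\cW$ on both sides is not proportional on $T$ to the core curves of $\cW$.
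\end{cor}
\begin{proof}
Make $\cW$ horizontal and pass to a horizontally periodic limit by Lemma~\ref{L:SW}. Both $\cW$ and $s$ survive. Moreover, $\cW$ is still a whole class, since an equivalent cylinder on the limit persists on nearby surfaces. It does not cover the limit, so it borders another class. Apply Lemma~\ref{L:sweep} with $\cA=\cW$. The resulting $v_e$ vanishes on the internal edge $s$, but not on the core curves of $\cW$.
\end{proof}

The next lemma uses the method of Wright~\cite[Section 8]{Wcyl} for adding cylinders.

\begin{lemma}\label{L:many}
There is a generic horizontally periodic $X\in\M$ whose number $n$ of horizontal classes satisfies $2n\geq\dim\M$. If $\dim\M$ is even, then $X$ can be chosen to have an edge $f_0$ with $Jf_0=f_0$.
\end{lemma}
\begin{proof}
A $J$-invariant horizontal saddle connection exists exactly when a horizontal segment joins a regular fixed point of $J$ to a zero. This can be arranged by a rotation, and it passes to horocycle limits. By Lemma~\ref{L:SW}, there are therefore horizontally periodic surfaces in $\M$, with such an edge $f_0$ in the even case. Among them choose $X$ with the most horizontal cylinders. We may take $X$ to be generic.

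Suppose that $2n<\dim\M$. Require $\zeta\in T$ to vanish on the horizontal core curves and, in the even case, on $f_0$. These are $n$ or $n+1$ conditions, so in either parity the solutions form a space of dimension greater than $n$. By Lemma~\ref{L:rigid}, some solution $\zeta$ is not a twist, so $\zeta(f)\neq0$ for some edge $f$.

For small $t>0$, the old cylinders and $f_0$ remain horizontal on $X+it\zeta$. These cylinders no longer cover the surface, because $f$ is tilted but rises too little to cross one of them. Lemma~\ref{L:SW} now gives a surface with more horizontal cylinders, a contradiction.
\end{proof}

\begin{prop}\label{P:high}
The surface of Lemma~\ref{L:many} satisfies the hypotheses of Proposition~\ref{P:cover}, and $\dim\M=2n-1+k$.
\end{prop}
\begin{proof}
Assumption~\ref{A:cover} holds by Lemmas~\ref{L:rigid} and~\ref{L:many}. In the even case, $f_0$ lies on both boundaries of a cylinder $D_0$, whose class we call $\cS$. A parallelogram in $D_0$ between the two copies of $f_0$ closes up to a cylinder. By Lemma~\ref{L:NW}, the class $\cW$ of this cylinder crosses only internal edges of $\cS$. Let $w$ be the multiple of $\sigma_\cW$ whose value on each edge is the length covered by $\cW$. In the odd case, put $w=0$.

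\step{Step 1: There are $n-1$ types, and $\dim\M$ is $2n-1$ or $2n$}

Let $L$ be the space of restrictions of elements of $T$ to the set of edges. By Lemma~\ref{L:rigid}, $\dim L=\dim\M-n$. This is at most $n-1$ in the odd case and at most $n$ in the even case.

Choose any edge $e_\tau$ of each type. There are at least $n-1$ types, since $X$ is connected. The vector $v_{e_\tau}$ equals $|e_\tau|$ on $e_\tau$ and vanishes on external edges of other types. In the even case, $w$ vanishes on all external edges but not on $f_0$. So the $v_{e_\tau}$, together with $w$ in the even case, are independent in $L$. They must form a basis, which proves the claim. Expanding $\Re\omega$ in this basis and evaluating on the $e_\tau$, we find a constant $b$ such that
\begin{equation}\label{E:length}
|f|=\sum_\tau v_{e_\tau}(f)+b\,w(f)\qquad\text{for every edge } f.
\end{equation}

\step{Step 2: Every class is regular}

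By \eqref{E:length}, for any $\tau$-edge $e$ the class $\cV_e$ covers all $\tau$-edges. Fix $\cA\in\tau$ and first take $e$ of largest relative length in $\cA$. Lemma~\ref{L:sweep} shows that all $\tau$-edges have this relative length. So the lemma applies to every $\tau$-edge $e$. Since $\cV_e$ meets every cylinder of $\cA$, it gives (R1) and (R3).

Applied to both classes of $\tau$, the lemma also shows that $v_e$ vanishes on internal edges, and hence on every edge not of type $\tau$. A relation violating (R2) would give an element of $H_1(X,\Sigma;F)$ on which $\Re\omega$ vanishes and $v_e$ does not. This is excluded because $X$ is generic.

\step{Step 3: The conditions on gaps hold}

Equation \eqref{E:length} now reads $|f|=b\,w(f)$ for internal edges $f$. In the odd case there are none, so $k=0$ and we are done. In the even case, $f=f_0$ gives $b=1$. So $\cW$ covers all internal edges, they all belong to $\cS$, and $k=1$.

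Any saddle connection $s$ parallel to a core curve $\gamma$ of $\cW$ is proportional to $\gamma$ on $T$, by genericity applied to $\Im\omega(\gamma)\,s-\Im\omega(s)\,\gamma$. By Corollary~\ref{C:apart}, no such saddle connection has $\cW$ on both sides. Two consecutive internal edges on the boundary of a horizontal cylinder would produce one, issuing from their common endpoint. Therefore each internal edge maps onto a whole gap.

Finally, flow across $D_0$ in the direction of $\cW$ and then apply $J$. This is a reflection of the bottom circle that preserves $f_0$ and the union of the internal edges. So the maximal runs of external edges on the two sides of $f_0$ have the same length. By (R2) they contain the same types. Each type occurs only once on the bottom of $Z_\cS$, so the two runs have the same image there. Hence that circle has only one gap, and by symmetry so does the top.
\end{proof}

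\section{Proof of Theorem~\ref{T1}}

Let $\M$ be the closure of an orbit that is neither closed nor dense, so that $3\leq\dim\M<\dim\cH$. If $\dim\M=3$ and $T$ is defined over $\Q$, then $\Re\omega$ and $\Im\omega$ span a rational plane in $H^1(X;\R)$. The absolute periods of each surface in $\M$ then form a lattice, and $\M$ consists of torus covers.

In the remaining cases, Proposition~\ref{P:one} (in dimension three) or Proposition~\ref{P:high} (in higher dimension) provides a generic $X\in\M$ to which Proposition~\ref{P:cover} applies. If the cover $X\to X_0$ had degree one, we would get $\dim\cH\leq5$ or $\dim\cH\leq\dim\M$, respectively. The first is excluded by $g>2$ and the second by hypothesis. So the degree $d$ is at least two, and $X_0$ has lower genus.

Mark the image of $\Sigma$ on $X_0$, triangulate $X_0$ by saddle connections, and lift the triangulation to $X$. Lifts of the same saddle connection have equal periods. As $X$ is generic, they also have equal periods on all nearby surfaces in $\M$. These surfaces are therefore degree $d$ covers as well, with their zeros forming the preimage of the marked points.

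The set of such covers is invariant. It is also closed in $\cH$, because the shortest saddle connections upstairs and downstairs have the same length. It contains an open subset of $\M$, so it contains the given dense orbit, and hence all of $\M$. \qed

\begin{rem}
Under Assumption~\ref{A:one}, the surface $X_0$ has three horizontal cylinders and lies in $\cH(1,1)$. Its orbit closure has dimension three, so it is an eigenform locus by McMullen~\cite{Mc}. This recovers the more precise description of $\M$ in~\cite{Apisa-rk1}.
\end{rem}

\end{document}
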